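\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{cons}[theo]{Construction}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\DA}{\mathbf{DA}}
\newcommand{\DM}{\mathbf{DM}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\fib}{fib}
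\DeclareMathOperator{\Spec}{Spec}

\title[A short proof of motivic homological stability]{A short proof of motivic homological stability for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the theorem of Horel and Palmer on stability for the motivic cohomology of configuration spaces. One argument, based on the Gysin triangle and Nakaoka's theorem, treats both the \'etale and the Nisnevich topology. It allows arbitrary coefficients and improves the range for affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the interior of a connected manifold with non-empty boundary, and let $C_n(V)$ be the space of its $n$-element subsets. Pushing in a point from the boundary defines a map $C_n(V)\to C_{n+1}(V)$. By work of McDuff and Segal \cite{McD,Seg}, this map is an isomorphism on integral homology in degrees at most $n/2$. The limiting case $V=\mathbf{R}^\infty$ is an older result of Nakaoka, and it is the only stability theorem that we use.

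\begin{theo}[\cite{Nak}; see also {\cite[Theorem 5.1]{RW}}]\label{t:nakaoka}
The map $\H_i(\Sigma_m;\Z)\to \H_i(\Sigma_{m+1};\Z)$ is an isomorphism for $i\leq m/2$.
\end{theo}

Horel and Palmer \cite{HP} proved a motivic version of the McDuff--Segal theorem. Let $Y$ be a smooth, geometrically connected scheme over a number field $K$. Let $D\subsetneq Y$ be a smooth closed subscheme with a $K$-point, and put $X=Y-D$. They construct maps of motives
\begin{equation}\label{eq:stab}
\sigma\colon M(\widetilde{\Conf}_n(X))\longrightarrow M(\widetilde{\Conf}_{n+1}(X)),
\end{equation}
where $\widetilde{\Conf}_n(X)$ is the stacky unordered configuration scheme. Our purpose is to give a short proof of their main theorem, in the following slightly stronger form.

\begin{theo}\label{t:main}
Let $X$ be as above, let $\Lambda$ be any commutative ring and let $q\in\Z$.
\begin{enumerate}
\item If the \'etale motive of $X$ is mixed Tate, with coefficients in $\Z$ or in $\Lambda$, then
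\[\sigma^*\colon \H^{p,q}_{et}(\widetilde{\Conf}_{n+1}(X);\Lambda)\longrightarrow \H^{p,q}_{et}(\widetilde{\Conf}_n(X);\Lambda)\]
is surjective for all $p$ and bijective for $p\leq n/2$.
\item If $X$ is quasi-projective, then $\H^{p,q}_{et}(\widetilde{\Conf}_n(X);\Lambda)\cong\H^{p,q}_{et}(\Conf_n(X);\Lambda)$, where $\Conf_n(X)$ is the ordinary unordered configuration scheme.
\item For $X=\A^d$, the map on motivic cohomology
\[\sigma^*\colon \H^{p,q}(\widetilde{\Conf}_{n+1}(\A^d);\Lambda)\longrightarrow \H^{p,q}(\widetilde{\Conf}_n(\A^d);\Lambda)\]
is surjective for all $p$ and bijective for $p\leq n/2$.
\end{enumerate}
\end{theo}

In \cite[Theorem 1.2]{HP}, part (1) is subject to conditions on $\Lambda$, and the range in part (3) is $p\leq n/2-1$. The two parts have different proofs there. The first is deduced from the McDuff--Segal theorem by Betti realization. The other uses the weight filtration, a purity theorem for subspace arrangements, the theory of $\mathrm{FI}\sharp$-modules and twisted homological stability.

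We prove the two parts together. Forgetting points organizes the motives of ordered configurations of at most $k$ points into a $k$-cube. An induction with the Gysin triangle shows that its total fiber $F_k$ has no cohomology below degree $k/2$ (\S\ref{cubes}). For formal reasons, the cofiber of $\sigma$ has a finite filtration with layers
\[(F_k)_{h\Sigma_k}\otimes C_*(B\Sigma_m,B\Sigma_{m-1}),\qquad k+m=n+1.\]
By Theorem \ref{t:nakaoka} the second factor has no homology below degree $m/2$. This gives injectivity, and a transfer gives surjectivity (\S\ref{stability}). The hypotheses in (1) and (3) enter only through a vanishing statement about the motive of $X$ itself (Proposition \ref{p:vanishing}).

\begin{rem}
Several of the ideas come from earlier work. Reducing stability to Nakaoka's theorem by cross-effects is due to Betley \cite{Bet}; see also \cite{Pal}. The argument closest to ours is that of Gu\`es \cite{Gue} for spaces of submanifolds. He also starts from the connectivity of the forgetful cubes and arrives at layers of the above form. He obtains the connectivity from the Goodwillie--Klein estimates, and then passes through the $\mathrm{FI}\sharp$-modules of homology groups and a Postnikov tower. We filter the motive directly, using a tower familiar from embedding calculus and $\mathrm{FI}$-calculus \cite{Wei,Arr}.

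Proposition \ref{p:cubes} is a motivic counterpart of the bound of Church, Ellenberg and Farb on generation degree \cite[\S 6.4]{CEF}. The transfer argument is Dold's \cite{Dol}. Proposition \ref{p:vanishing} has the same arithmetic ingredients as the detection theorem in \cite[\S 3.4]{HP}. \'Etale motivic stability for the affine line was first proved by Horel \cite{Hor}. From \cite{HP} we take the definition of $\sigma$, which is recalled in full in \S\ref{stabilization}, but none of the results.
\end{rem}

Throughout, schemes are smooth, separated and of finite type over $K$. We keep the notation $X=Y-D$ and write $d$ for the dimension of $X$. Note that $X$ is geometrically connected and that $d\geq1$. Limits, colimits, naturality and equivariance of motives are meant in the $\infty$-categorical sense.

\section{Configuration schemes and their quotients}\label{quotients}

For a finite set $S$, let $P_S\subset X^S$ be the open subscheme of tuples with distinct entries. Forgetting points makes $S\mapsto P_S$ a contravariant functor on finite sets and injections. We write $P_n$ when $S=\{1,\ldots,n\}$.

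If a finite group $G$ acts on a scheme $W$, the stacky quotient $[W/G]$ is the simplicial bar construction $[k]\mapsto W\times G^k$. By definition, $\widetilde{\Conf}_n(X)=[P_n/\Sigma_n]$. If $W$ is quasi-projective and the action is free, then the scheme $W/G$ exists and $W\to W/G$ is a $G$-torsor. In that case $[W/G]$ is the \v{C}ech nerve of this \'etale cover. For quasi-projective $X$ we put $\Conf_n(X)=P_n/\Sigma_n$.

\section{Motives}\label{motives}

\subsection{Generalities}

We write $\D$ for either Voevodsky's category $\DM(K,\Z)$ or the category $\DA(K,\Z)$ of \'etale motives \cite{MVW,Ayo}. In both cases $\D$ is a stable symmetric monoidal $\infty$-category. The functor $W\mapsto M(W)$ is monoidal and $\A^1$-invariant, and it satisfies Mayer--Vietoris. For $E\in\D$ we put
\[\H^{p,q}(E)=\Hom_\D(E,\Lambda(q)[p]).\]
By extension of scalars, these are the motivic or \'etale motivic cohomology groups with coefficients in $\Lambda$. A motive is \emph{mixed Tate} if it lies in the localizing subcategory generated by the objects $\Z(b)$, $b\in\Z$.

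The motive of $[W/G]$ is the colimit of the bar construction, that is, the homotopy orbit object $M(W)_{hG}$. For a free action on a quasi-projective scheme, \'etale descent and \S\ref{quotients} give
\begin{equation}\label{eq:descent}
M(W)_{hG}\simeq M(W/G)\quad\text{in }\DA(K,\Z).
\end{equation}

\begin{defi}
For a real number $r$, a motive $E$ is \emph{$r$-connective} if $\H^{p,q}(E)=0$ for all $p<r$ and all $q\in\Z$.
\end{defi}

The $r$-connective motives are closed under extensions, colimits and Tate twists, and the shift $[1]$ raises connectivity by one. Hence, if $E$ is $r$-connective and $C$ is a chain complex of abelian groups with no homology below degree $r'$, then $E\otimes C$ is $(r+r')$-connective.

\subsection{Purity and the exponential map}\label{purity}

A \emph{pair} $(W,Z)$ consists of a scheme and a smooth closed subscheme. We write $M_Z(W)$ for the cofiber of $M(W-Z)\to M(W)$. Let $\nu$ be the normal bundle of $Z$ and $\nu_0$ the complement of its zero section. Deformation to the normal bundle gives maps
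\begin{equation}\label{eq:deformation}
(\nu,Z)\longrightarrow(\widetilde W,Z\times\A^1)\longleftarrow(W,Z).
\end{equation}
This diagram is functorial for \emph{morphisms of pairs}, by which we mean smooth maps $f\colon W'\to W$ with $Z'=f^{-1}(Z)$. The purity theorem \cite[\S3, Theorem 2.23 and Proposition 2.24]{MV} says that both maps in \eqref{eq:deformation} induce equivalences on the cofibers $M_Z(W)$. We use it in two ways.

First, if $Z$ has pure codimension $c$, the Thom isomorphism for $\nu$ gives the Gysin equivalence
\begin{equation}\label{eq:gysin}
M_Z(W)\simeq M(Z)(c)[2c].
\end{equation}
It is natural on any diagram of pairs that has a terminal object. Indeed, the Thom isomorphism is the cap product with a Thom class, and we may pull back a single such class from the terminal pair.

Second, consider the punctured tubular neighborhood \cite{Lev07,DDO}
\[L(W,Z)=M(Z)\times_{M(W)}M(W-Z)\simeq\fib\big(M(Z)\to M_Z(W)\big).\]
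Both maps in \eqref{eq:deformation} induce equivalences on $L$. Moreover $L(\nu,Z)\simeq M(\nu_0)$, because $M(Z)\to M(\nu)$ is an equivalence. Levine's exponential map \cite[\S5.2]{Lev07} is the composite
\[\exp\colon M(\nu_0)\simeq L(W,Z)\longrightarrow M(W-Z).\]
By construction it fits into the following commutative square, which is natural in the pair.
\begin{equation}\label{eq:exp}
\begin{CD}
M(\nu_0) @>{\exp}>> M(W-Z)\\
@VVV @VVV\\
M(Z) @>>> M(W)
\end{CD}
\end{equation}

\subsection{Mixed Tate motives and connectivity}

Let $\Mbar=\fib(M(X)\to\Z)$ be the reduced motive of $X$. We need three standard facts. In them, $\ell$ is any prime.

\begin{enumerate}
\item[(a)] The Beilinson--Soul\'e vanishing holds for number fields, by Borel's theorem \cite[\S1.6]{DG}. In particular $\Hom(\Q,\Q(q)[p])=0$ for $p<0$. The compact mixed Tate objects of $\DM(K,\Q)\simeq\DA(K,\Q)$ carry a bounded $t$-structure, whose heart consists of the finite iterated extensions of the objects $\Q(b)$ \cite{Lev93}.
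\item[(b)] Suppose that $K$ is totally imaginary. Then motives of schemes are compact in $\DA(K,\Z)$, as they always are in $\DM(K,\Z)$. Moreover $\DA(K,\Z/\ell)$ is monoidally equivalent to the derived category of discrete Galois modules over $\Z/\ell$ \cite[\S3 and Th\'eor\`eme 4.1]{Ayo}. Under this equivalence $\Z/\ell(q)$ corresponds to $\mu_\ell^{\otimes q}$, and $M(X)$ to the dual of $R\Gamma_{et}(X_{\overline K},\Z/\ell)$.
\item[(c)] In $\DM(K,\Z)$ we have $\Hom(\Z,\Z/\ell(q)[p])=0$ for $p<0$. For $q\geq0$ this follows from the Beilinson--Lichtenbaum theorem \cite[Theorem 6.17]{Voe}, which identifies the group with $\H^p_{et}(K,\mu_\ell^{\otimes q})$ when $p\leq q$. For $q<0$ all these groups vanish.
\end{enumerate}

\begin{prop}\label{p:vanishing}
The motive $\Mbar^{\otimes a}$ is $a$-connective for every $a\geq0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\D=\DA(K,\Z)$ and $M(X)\otimes\Lambda$ is mixed Tate;
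\item[(ii)] $\D=\DM(K,\Z)$ and $X=\A^d$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $E=\Mbar^{\otimes a}$. In case (i), let $K'=K(\sqrt{-1})$. By \eqref{eq:descent}, $E$ is the homotopy orbit object of $E\otimes M(\Spec K')$ under $\mathrm{Gal}(K'/K)$. The latter motive has the same cohomology as the base change of $E$ to $K'$. So we may assume in case (i) that $K$ is totally imaginary. Then $E$ is compact in both cases.

Call an abelian group $G$ \emph{good} if $\Hom(E,G(q)[p])=0$ for all $p<a$ and all $q$. Good groups are closed under extensions, filtered colimits and kernels of surjections between good groups. If all the groups $\Z/\ell$ are good, then so are all torsion groups. If $\Q$ is good as well, then so is $\Z=\ker(\Q\to\Q/\Z)$, and hence so is every abelian group. It therefore suffices to treat $\Z/\ell$ and, when $\Lambda$ is not torsion, $\Q$.

In case (ii) we have $\Mbar=0$. Only $a=0$ needs an argument, and it is given by (a) and (c).

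Consider case (i). Since $X$ is geometrically connected, $\Mbar\otimes\Z/\ell$ corresponds under (b) to a complex with homology in degrees $\geq1$. Its $a$-th tensor power has homology in degrees $\geq a$, so $\Z/\ell$ is good.

If $\Lambda$ is not torsion, then $\Q$ is a summand of $\Lambda\otimes\Q$, so $\Mbar\otimes\Q$ is mixed Tate. It is also compact in $\DA(K,\Q)$. The Betti realization for an embedding $K\subset\mathbf{C}$ sends each $\Q(b)$ to a line in degree zero. It is therefore $t$-exact for the $t$-structure in (a), and it kills no non-zero object of the heart. As $X(\mathbf{C})$ is connected, the homology objects of $\Mbar\otimes\Q$ vanish in degrees $\leq0$. Thus $\Mbar\otimes\Q$ is an iterated extension of objects $\Q(b)[c]$ with $c\geq1$, and $E\otimes\Q$ is an iterated extension of such objects with $c\geq a$. By (a), $\Q$ is good.
\end{proof}

\section{The stabilization map}\label{stabilization}

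We write
\[M_S=M(P_S),\qquad U_n=M(P_n)_{h\Sigma_n}=M(\widetilde{\Conf}_n(X)).\]
Let $S_+=S\sqcup\{*\}$, and let $\pi\colon M_{S_+}\to M_S$ be the map that forgets the point labeled $*$.

\begin{cons}[{\cite[Construction 4.5]{HP}}]
Let $\nu_0$ be the punctured normal bundle of $D$ in $Y$. Choose $v\in\nu_0(K)$, which is possible because $D$ has a $K$-point and positive codimension. Put
\[W_S=\{(x,y)\in P_S\times Y\mid y\neq x_j\text{ for all }j\in S\}.\]
The pair $(W_S,P_S\times D)$ has complement $P_{S_+}$ and punctured normal bundle $P_S\times\nu_0$. Define $s$ to be the composite
\[s\colon M_S\xrightarrow{\ (\id,v)\ }M(P_S\times\nu_0)\xrightarrow{\ \exp\ }M_{S_+}.\]
The stabilization map \eqref{eq:stab} is the induced map
\[\sigma\colon U_n\longrightarrow M(P_{n+1})_{h\Sigma_n}\longrightarrow U_{n+1}.\]
\end{cons}

The next lemma, which includes the equivariance used in this definition, is all that we need to know about $s$.

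\begin{lemm}\label{l:section}
The map $s$ is natural for injections of finite sets, and $\pi s\simeq\id$ as natural transformations.
\end{lemm}

\begin{proof}
An injection $T\to S$ induces a morphism of pairs $(W_S,P_S\times D)\to(W_T,P_T\times D)$, so $s$ is natural. The forgetful map $P_{S_+}\to P_S$ extends naturally to $W_S$. By \eqref{eq:exp}, $\pi\circ\exp$ is then naturally homotopic to the map induced by the projection $P_S\times\nu_0\to P_S$. The map $(\id,v)$ is a section of this projection.
\end{proof}

\section{Connectivity of the forgetful cubes}\label{cubes}

For finite sets $R\subset S$, let $F(R,S)$ be the total fiber of the cube $T\mapsto M_T$, where $R\subset T\subset S$. Explicitly,
\[F(R,S)=\fib\Big(M_S\to\lim_{R\subset T\subsetneq S}M_T\Big).\]
Recall that a total fiber may be computed one direction at a time. We write $F_S=F(\varnothing,S)$, and $F_k$ when $S=\{1,\ldots,k\}$.

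\begin{lemm}\label{l:recursion}
For $R\subset S$ there is a fiber sequence
\[\bigoplus_{j\in S}F(R\cup\{j\},S)(d)[2d-1]\longrightarrow F(R,S_+)\longrightarrow F(R,S)\otimes\Mbar.\]
\end{lemm}

\begin{proof}
Let $T$ range over the subsets of $S$. The complement of $P_{T_+}$ in $P_T\times X$ is the disjoint union of the graphs $\Gamma^j_T=\{(x,y)\mid y=x_j\}$ for $j\in T$. Each graph has codimension $d$ and is isomorphic to $P_T$. Put $\Gamma^j_T=\varnothing$ for $j\in S-T$, and let
\[Q^j_T=M_{\Gamma^j_T}(P_T\times X).\]
Forgetting points preserves the complements of the $\Gamma^j_T$, so each $Q^j$ is a cube. Since the graphs are disjoint, Mayer--Vietoris shows that the natural map from the cofiber of $M_{T_+}\to M_T\otimes M(X)$ to $\bigoplus_{j\in S}Q^j_T$ is an equivalence. The factorization $M_{T_+}\to M_T\otimes M(X)\to M_T$ of $\pi$ therefore gives a fiber sequence of cubes
\[\bigoplus_{j\in S}Q^j_T[-1]\longrightarrow\fib(M_{T_+}\to M_T)\longrightarrow M_T\otimes\Mbar.\]

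Now take total fibers over $R\subset T\subset S$. The last two terms give $F(R,S_+)$ and $F(R,S)\otimes\Mbar$. The cube $Q^j$ vanishes where $j\notin T$, so its total fiber is that of its restriction to $R\cup\{j\}\subset T\subset S$. There the pairs $(P_T\times X,\Gamma^j_T)$ form a diagram of pairs with a terminal object, and \eqref{eq:gysin} gives a natural equivalence $Q^j_T\simeq M_T(d)[2d]$. So the total fiber of $Q^j$ is $F(R\cup\{j\},S)(d)[2d]$.
\end{proof}

\begin{prop}\label{p:cubes}
Assume that $\Mbar^{\otimes a}$ is $a$-connective for every $a\geq0$. Then $F_k$ is $k/2$-connective for every $k\geq0$.
\end{prop}

\begin{proof}
We show by induction on $|S|$ that
\[F(R,S)\otimes\Mbar^{\otimes a}\ \text{ is }\ \big(a+\tfrac12|S-R|\big)\text{-connective for all }R\subset S\text{ and }a\geq0.\]
For $S=\varnothing$ this is the assumption. Suppose that it holds for $S$, and consider a subset $R$ of $S_+$.

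If $R\neq S_+$, we may relabel so that $R\subset S$. Put $m=|S_+-R|$ and tensor the sequence of Lemma \ref{l:recursion} with $\Mbar^{\otimes a}$. By induction, the left term is $(a+\frac{m-2}{2}+2d-1)$-connective and the right term is $(a+1+\frac{m-1}{2})$-connective. Both numbers are at least $a+\frac m2$, because $d\geq1$.

If $R=S_+$, use the fiber sequence $F(S,S_+)\to M_{S_+}\to M_S$. After tensoring with $\Mbar^{\otimes a}$, the left term is $a$-connective by the case just treated, and the right term is $a$-connective by induction.
\end{proof}

\section{Homological stability}\label{stability}

Fix $S=\{1,\ldots,n\}$ and identify $S_+$ with $\{1,\ldots,n+1\}$. Lemma \ref{l:section} gives a commutative square, natural in $R\subset S$ and $\Sigma_n$-equivariant:
\[
\begin{CD}
M_R @>{s}>> M_{R_+}\\
@V{\id}VV @VV{\pi}V\\
M_R @>{\id}>> M_R.
\end{CD}
\]
Each column is a cube indexed by the subsets of $S_+$. So the square is a $\Sigma_n$-equivariant map of $(n+1)$-cubes
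\begin{equation}\label{eq:phi}
\phi_T\colon M_{T\cap S}\longrightarrow M_T\qquad(T\subset S_+),
\end{equation}
which is the identity when $*\notin T$ and is $s$ when $*\in T$. Both injectivity and surjectivity are read off from $\phi$.

\subsection{Injectivity}

\begin{prop}\label{p:injective}
If $F_k$ is $k/2$-connective for every $k$, then the cofiber of $\sigma\colon U_n\to U_{n+1}$ is $(n+1)/2$-connective.
\end{prop}

\begin{proof}
Let $B$ be any contravariant cube on the subsets of $S_+$, and put $B^{\leq k}=\lim_{|T|\leq k}B_T$. These objects form a tower, natural in $B$, from $B^{\leq n+1}=B_{S_+}$ down to $B^{\leq-1}=0$. Passing from $k-1$ to $k$ adds to the indexing poset one cone on the proper subsets of each $k$-element set $T$. The $k$-th layer is therefore
\[\fib(B^{\leq k}\to B^{\leq k-1})\simeq\bigoplus_{|T|=k}\fib\Big(B_T\to\lim_{T'\subsetneq T}B_{T'}\Big).\]

Apply this to $\phi$. The source cube is constant in the direction $*$, so its summands with $*\in T$ vanish. On the subsets of $S$, the map $\phi$ is the identity. Hence $\phi$ induces on $k$-th layers the inclusion of summands
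\[\bigoplus_{T\subset S,\ |T|=k}F_T\longrightarrow\bigoplus_{T\subset S_+,\ |T|=k}F_T.\]

Take homotopy orbits under $\Sigma_n$ in the source tower and under $\Sigma_{n+1}$ in the target tower. At the top we obtain $\sigma$. Each group permutes the summands of a layer transitively. The stabilizer of $T$ is the product of $\Sigma_T$ with the symmetric group of the complement, and the second factor acts trivially on the cube that defines $F_T$. So for $k\leq n$ the map on $k$-th layers becomes
\[(F_k)_{h\Sigma_k}\otimes C_*(B\Sigma_{n-k})\longrightarrow(F_k)_{h\Sigma_k}\otimes C_*(B\Sigma_{n+1-k}),\]
induced by the inclusion of symmetric groups. For $k=n+1$ it becomes $0\to(F_{n+1})_{h\Sigma_{n+1}}$.

With the convention $B\Sigma_{-1}=\varnothing$, the cofiber of $\sigma$ is thus a finite iterated extension of the motives
\[(F_k)_{h\Sigma_k}\otimes C_*(B\Sigma_m,B\Sigma_{m-1}),\qquad k+m=n+1.\]
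The first factor is $k/2$-connective, being a colimit of $k/2$-connective motives. The second has no homology below degree $m/2$, by Theorem \ref{t:nakaoka}. Their product is $(n+1)/2$-connective.
\end{proof}

\subsection{Surjectivity}

\begin{prop}\label{p:surjective}
The map $\sigma^*\colon\H^{p,q}(U_{n+1})\to\H^{p,q}(U_n)$ is surjective for all $p$ and $q$.
\end{prop}

\begin{proof}
The motive $U_k$ is the colimit of $T\mapsto M_T$ over the groupoid of $k$-element sets. For $0\leq k\leq n$, the forgetful maps therefore give a $\Sigma_n$-invariant map
\[M_S\longrightarrow\prod_{T\subset S,\ |T|=k}M_T\simeq\bigoplus_{T\subset S,\ |T|=k}M_T\longrightarrow U_k.\]
Let $t_{n,k}\colon U_n\to U_k$ be the induced map. Note that $t_{n,n}=\id$.

Since $\phi$ is an equivariant map of cubes, $t_{n+1,k}\,\sigma$ is induced by the $\Sigma_n$-invariant map
\[M_S\longrightarrow\bigoplus_{T\subset S_+,\ |T|=k}M_{T\cap S}\xrightarrow{\ \phi\ }\bigoplus_{T\subset S_+,\ |T|=k}M_T\longrightarrow U_k.\]
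The summands with $*\notin T$ contribute $t_{n,k}$. Those with $*\in T$ contribute $\sigma\,t_{n,k-1}$, and there are none if $k=0$. In cohomology this gives
\[\sigma^*t_{n+1,k}^*=t_{n,k}^*+t_{n,k-1}^*\sigma^*\qquad(0\leq k\leq n),\]
where the last term is absent for $k=0$. By induction on $k$, the image of $t_{n,k}^*$ is contained in the image of $\sigma^*\colon\H^{p,q}(U_{n+1})\to\H^{p,q}(U_n)$. The case $k=n$ is the claim.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
Part (2) is \eqref{eq:descent} for the action of $\Sigma_n$ on $P_n$.

For part (1) take $\D=\DA(K,\Z)$. With either choice of coefficients, the hypothesis implies that $M(X)\otimes\Lambda$ is mixed Tate. For part (3) take $\D=\DM(K,\Z)$. In both cases Propositions \ref{p:vanishing} and \ref{p:cubes} show that $F_k$ is $k/2$-connective for every $k$. By Proposition \ref{p:injective}, the cofiber of $\sigma$ has no cohomology in degrees $p\leq n/2$, so $\sigma^*$ is injective in these degrees. It is surjective in all degrees by Proposition \ref{p:surjective}.
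\end{proof}

\begin{rem}
Part (3) holds for any $X=Y-D$ whose reduced motive in $\DM(K,\Z)$ is a finite iterated extension of objects $\Z(b)[c]$ with $c\geq1$. Indeed, $\Z$ is $0$-connective by case (ii) of Proposition \ref{p:vanishing}, so the assumption of Proposition \ref{p:cubes} is satisfied. Examples are $\A^d-\{0\}$ and the split tori $\mathbf{G}_m^d$.
\end{rem}

\end{document}
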